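\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\risk}{\mathsf{risk}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bor}{\mathrm{Bor}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Fully Abstract Refinement for Qualitative Analysis of Probabilistic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Compositional analysis replaces one component of a system by another. We
determine exactly when such a replacement preserves almost-sure or positive
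winning in every environment. The components are finite Markov decision
processes (MDPs) or turn-based stochastic games, and the environments are
stochastic games. The answer is a new relation, \emph{eventual simulation},
in which the simulating system may misrepresent random choices, provided that
with probability~1 it does so only finitely often. One variant is sound and
complete for finite environments and $\omega$-regular objectives. A second is
sound and complete for countable environments and all Borel objectives. Both
are decidable in polynomial time. For Borel objectives, qualitative refinement
also implies a quantitative guarantee: a failure probability $\varepsilon$
grows to at most $3\varepsilon^\gamma$, where $\gamma>0$ does not depend on the
environment. Tractability depends on the adversary in the environment. If the
environments are MDPs, almost-sure refinement is EXPTIME-complete in the first
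case and undecidable in the second.
\end{abstract}

\section{Introduction}

\noindent{\bf Probabilistic systems and qualitative analysis.}
MDPs combine non-deterministic and random choice, and stochastic games add an
adversary. Qualitative analysis asks whether an objective can be ensured with
probability~1 (\emph{almost-sure} winning) or with non-zero probability
(\emph{positive} winning). For example, a randomized protocol is correct with
probability~1 under all schedulers iff no scheduler violates its
specification with positive probability.

\para{Compositional analysis and refinement.}
Assume-guarantee reasoning avoids building a large product by substituting a
small assumption $H$ for a component $G$. The substitution is justified by a
refinement relation, and the coarser the relation, the more assumptions are
available. The best possible relation is the \emph{contextual} one: whatever
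can be won with $G$, in any environment, can also be won with $H$. A relation
that coincides with it is called \emph{fully abstract}. Since the definition
quantifies over all environments and objectives, it gives no algorithm.

\para{Refinement for probabilistic systems.}
Automated methods therefore use sufficient conditions. Komuravelli,
P\u{a}s\u{a}reanu and Clarke~\cite{KPC12} use strong simulation. For
qualitative analysis, Chatterjee, Chmel\'ik and Daca~\cite{CCD14} introduced
\emph{combined simulation}, which they relate to a qualitative branching-time
logic. For $\omega$-regular objectives it is sufficient but not necessary.
As it ignores the values of probabilities, it is not sufficient for
limit-average objectives or infinite-state environments. Fully abstract
relations are known for quantitative observations of probabilistic
automata~\cite{LSV07,DGHM08}. They relate states to distributions, and these
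works give no decision procedure for systems with cycles.

\para{Our contributions.}
We give fully abstract relations for qualitative analysis and compute them in
polynomial time.
\begin{enumerate}
\item We introduce \emph{eventually full} and \emph{eventually exact}
simulation for stochastic games. Both are PTIME-complete. The first needs only
graph algorithms, and the second uses linear programming
(Theorem~\ref{thm:ptime}).
\item We prove that the first is fully abstract for finite environments and
$\omega$-regular objectives, and the second for countable environments and
Borel objectives. This covers almost-sure and positive winning. In each case
one finite environment, built from one component and the size of the other,
detects every failure of refinement (Theorem~\ref{thm:main}).
\item We show that almost-sure refinement for Borel objectives is equivalent
to a uniform bound $\varepsilon\mapsto3\varepsilon^\gamma$ on failure
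probabilities (Corollary~\ref{cor:holder}). We also obtain an
assume-guarantee rule whose assumptions can be exponentially smaller than
those required by combined simulation.
\item We show that the problem is much harder when the environment has no
adversary (Theorems~\ref{thm:exp} and~\ref{thm:undec}).
\end{enumerate}
The complexity of almost-sure refinement is summarized below.
\begin{center}
\begin{tabular}{l@{\quad}|@{\quad}c@{\qquad}c}
 & game environments & MDP environments\\ \hline
finite, $\omega$-regular & PTIME-complete & EXPTIME-complete\\
countable, Borel & PTIME-complete & undecidable
\end{tabular}
\end{center}
The difference has a simple cause. An adversary sees the state of the
component, so refinement can be checked one pair of states at a time. Without
an adversary, the environment can react only to what the component displays.

\para{Related works.}
The closest work is~\cite{CCD14}, together with the qualitative equivalences
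of~\cite{CAFL09}. Our relations build on alternating simulation~\cite{AHKV98}
and on simulation by couplings~\cite{JL91,SL95}. Simulations for stochastic
games appear in~\cite{AMRS08,ZP12}, and compositional synthesis for such games
in~\cite{BKW18}. Coarsest congruences for the branching-time logic PCTL are
studied in~\cite{SZGN13}. Simulations that transfer almost-sure acceptance
between automata are used in~\cite{HPSSTW20}.

Several ingredients of our proofs are classical. The ranks and the nested
fixpoint are those of almost-sure coB\"uchi games~\cite{AH00,CJH03}. The
contrast between finitely many biased coins, which preserve null sets, and
persistent bias, which a frequency test detects, goes back to
Kakutani~\cite{Kak48}; see~\cite{CK14} for labelled Markov chains. In
Section~\ref{sec:mdp}, the upper bound follows the ideas
of~\cite{And95,CDNV14}, the lower bound uses a hidden tape cell as
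in~\cite{Rei84}, and the undecidability proof is in the spirit
of~\cite{FKS20}. To our knowledge, the two relations and their full
abstraction are new.

\para{Organization of the paper.}
Section~\ref{sec:defs} defines components, contexts and refinement.
Section~\ref{sec:sim} introduces eventual simulation and its algorithm, and
Section~\ref{sec:char} proves full abstraction. Section~\ref{sec:ag} treats
assume-guarantee reasoning and Section~\ref{sec:mdp} treats MDP environments.

\section{Components, Contexts and Qualitative Refinement}\label{sec:defs}

\noindent{\bf Notations.}
We write $\supp(\mu)$ for the support of a distribution $\mu$ and $\conv(N)$
for the convex hull of a set $N$ of distributions. We fix finite non-empty
sets $A$ of \emph{inputs} and $\Lambda$ of \emph{labels}.

\subsection{Components and Contexts}

\para{Components.}
A \emph{component} is a tuple $G=(S,s_0,\lambda,\own,\delta)$, where
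\begin{itemize}
\item $S$ is a finite set of states and $s_0\in S$ is initial;
\item $\lambda:S\to\Lambda$ gives the label displayed by each state;
\item $\own:S\times A\to\{1,2\}$ gives the player who moves on each input;
\item $\delta(s,a)$ is a finite, possibly empty, set of rational distributions
on $S$.
\end{itemize}
On input $a$ in state $s$, Player $\own(s,a)$ selects $\mu\in\delta(s,a)$ and
the next state is drawn from $\mu$. The component is an \emph{MDP} if Player~1
owns every move. The \emph{dual} $G^d$ is obtained by exchanging the players.

\para{Contexts.}
Environments are formalized as \emph{contexts}. A context $C$ has countably
many states, of the following kinds:
\begin{itemize}
\item Player-1 and Player-2 states, each with a possibly empty set of
successors;
\item probabilistic states, each with a distribution over successors;
\item \emph{call} states $c$, each with an input and a successor
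$\nxt(c,\ell)$ for every label $\ell$.
\end{itemize}
It also has an initial state $\init(\ell)$ for every label $\ell$. A
\emph{test} is a pair $(C,\Phi)$, where the \emph{objective} $\Phi$ is a Borel
set of infinite sequences of context states. A context can store inputs and
labels in its states, so objectives can refer to them. A test is
\emph{regular} if $C$ is finite and $\Phi$ is $\omega$-regular.

\para{Plays.}
The stochastic game $C[G]$ starts in the vertex $(\init(\lambda(s_0)),s_0)$.
In a vertex $(c,s)$ where $c$ is not a call, the context moves and $s$ is
unchanged. If $c$ is a call with input $a$, then Player $\own(s,a)$ selects
$\mu\in\delta(s,a)$, which leads to a probabilistic vertex $(c,s,\mu)$. There
$s'$ is drawn from $\mu$, and the play continues in
$(\nxt(c,\lambda(s')),s')$. A player who has no move is at a \emph{dead end}
and loses. Player~1 wins an infinite play iff the sequence of context states
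at its vertices $(c,s)$ belongs to $\Phi$.

\para{Strategies.}
Both players see the whole history and may randomize. We also describe
strategies that keep private randomized memory. Conditioning on the history
turns such a strategy into an ordinary one with the same outcomes (Kuhn's
theorem). For a Player-1 strategy $\sigma$ let
\[
\risk(\sigma)=\sup_\pi\ {\Pr}^{\sigma,\pi}(\text{Player 1 loses}),
\]
where $\pi$ ranges over Player-2 strategies. The strategy wins
\emph{almost surely} if $\risk(\sigma)=0$. It wins \emph{positively} if it wins
with non-zero probability against every $\pi$.

\subsection{Qualitative Refinement}

Throughout, $G$ and $H$ are components with state sets $S$ and $T$ and initial
states $s_0$ and $t_0$. We use $\lambda,\own,\delta$ for both.

\para{Refinement relations.}
We write $G\sqsubseteq^\bor_\as H$ if, for every test $(C,\Phi)$ such that
Player~1 wins $C[G]$ almost surely, she also wins $C[H]$ almost surely.
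Restricting to regular tests gives $\sqsubseteq^\reg_\as$. Using positive
winning gives $\sqsubseteq^\bor_\pos$ and $\sqsubseteq^\reg_\pos$. All four
relations are preorders.

\para{Standard facts.}
We use three known results.
\begin{description}
\item[Fact 1.] In a countable turn-based stochastic game with a Borel
objective, Player~1 wins positively iff Player~2 does not win almost
surely~\cite[Theorem~2]{KMSW17}.
\item[Fact 2.] In a finite turn-based stochastic game with a parity objective,
a player who wins almost surely has a pure memoryless strategy that does
so~\cite{CJH03}.
\item[Fact 3.] Suppose that a process repeatedly samples a fixed finite
distribution $\mu$, each decision to take a sample being made before that
sample is drawn. Almost surely, if infinitely many samples are taken, their
empirical distribution converges to $\mu$. In particular, every element of
$\supp(\mu)$ then occurs infinitely often. This is the strong law of large
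numbers.
\end{description}
Our parity objectives require the least priority seen infinitely often to be
even. Taking the product of a context with a deterministic parity automaton
changes no winner, for any component. So a regular test can always be assumed
to have a parity objective on its states.

\section{Eventual Simulation Relation Computation}\label{sec:sim}

To imitate $G$ while running $H$, Player~1 has to explain each step of $H$ as a
step of $G$. We first describe one such step, then define the relations, and
finally compute them. Let $V=\{(s,t)\in S\times T\mid\lambda(s)=\lambda(t)\}$.

\para{Challenges.}
A \emph{challenge} at $(s,t)\in V$ is a triple $(a,M,N)$ with $a\in A$, where
\begin{itemize}
\item $M$ is a singleton subset of $\delta(s,a)$ if $\own(s,a)=1$, and
$M=\delta(s,a)$ otherwise;
\item $N$ is a singleton subset of $\delta(t,a)$ if $\own(t,a)=2$, and
$N=\delta(t,a)$ otherwise.
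\end{itemize}
Thus a challenge fixes the input, the choice of Player~1 in $G$, and the choice
of Player~2 in $H$.

\para{Responses.}
A \emph{response} to $(a,M,N)$ is a distribution $\xi$ on triples
$(\mu,s',t')$, with $\mu\in M$, $s'\in\supp(\mu)$ and $t'\in T$, whose marginal
on $t'$ lies in $\conv(N)$. We write $\xi(\mu)$ and $\xi(\mu,s')$ for its other
marginals. The set $\tgt(\xi)$ of \emph{targets} consists of the pairs
$(s',t')$ that have positive probability under $\xi$. The response is
\begin{itemize}
\item \emph{full} if $\xi(\mu)>0$ implies $\xi(\mu,s')>0$ for all
$s'\in\supp(\mu)$;
\item \emph{exact} if $\xi(\mu,s')=\xi(\mu)\cdot\mu(s')$ for all $\mu$ and $s'$.
\end{itemize}
Every response respects the probabilities of $H$. A full response also respects
the supports of $G$, and an exact response respects its probabilities. To treat
the two variants together, we use \emph{faithful} to mean full in the first and
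exact in the second.

\para{Eventual simulation.}
A relation $R\subseteq V$ is an \emph{eventually full} (resp.\ \emph{eventually
exact}) \emph{simulation} if there is a \emph{rank} function
$\rho:R\to\mathbb N$ with the following property. Every challenge at every
$p\in R$ has a response $\xi$ with $\tgt(\xi)\subseteq R$ that satisfies one of
two conditions:
\begin{enumerate}
\item \emph{Faithful step:} $\xi$ is faithful and $\rho(q)\le\rho(p)$ for all
$q\in\tgt(\xi)$.
\item \emph{Progress step:} $\rho(q)<\rho(p)$ for some $q\in\tgt(\xi)$.
\end{enumerate}
A progress step need not be faithful, and its other targets may have any rank.
We write $G\le_\full H$ (resp.\ $G\le_\ex H$) if such a relation contains
$(s_0,t_0)$.

\begin{remark}
Constant ranks rule out progress steps and give known relations. For MDPs, the
exact variant becomes strong probabilistic simulation~\cite{SL95}. In the MDPs
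of~\cite{CCD14}, each state either chooses a successor or draws one at random,
and the label tells which. View these as components with a single input. The
full variant then becomes combined simulation: at probabilistic states, both
require every successor on either side to be related to a successor on the
other side.
\end{remark}

\begin{example}\label{ex:basic}
Consider two MDPs with one input and absorbing states $u,v,w$ that have
distinct labels. In $G$, the state $s_0$ moves to $x$, which moves uniformly to
$u$ or $v$. In $H$, the state $t_0$ chooses between $y$ and $z$. The state $y$
moves to $u$, and $z$ moves uniformly to $u$, $v$ or $w$. The states $s_0,t_0$
share a label, and so do $x,y,z$.

There is no combined simulation, since $y$ lacks the outcome $v$ and $z$ has
the extra outcome $w$. However, $G\le_\ex H$: give rank~1 to $(s_0,t_0)$ and
$(x,y)$, and rank~0 to $(u,u)$. Also $H^d\le_\ex G^d$: give rank~1 to
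$(t_0,s_0)$ and $(z,x)$, and rank~0 to $(u,u)$ and $(v,v)$. By
Theorem~\ref{thm:main} below, all four refinements hold.

Now let $u,v,w$ return to the initial state. Simulation and alternating
simulation in the sense of~\cite{CCD14} both still hold, but refinement fails.
The objective ``$v$ infinitely often and never $w$'' is won almost surely with
$G$ and not even positively with $H$. \qed
\end{example}

\para{Fixpoint characterization.}
For $X,Y,Z\subseteq V$, let $F(Z,X,Y)$ be the set of $p\in Z$ at which every
challenge has a response $\xi$ with $\tgt(\xi)\subseteq Z$ such that
\[
\big(\xi\text{ is faithful and }\tgt(\xi)\subseteq Y\big)
\quad\text{or}\quad\tgt(\xi)\cap X\neq\emptyset .
\]
The operator $F$ is monotone in each argument. Define
\[
\Gamma(Z)=\mathrm{lfp}\,X.\ \mathrm{gfp}\,Y.\ F(Z,X,Y),
\]
where lfp and gfp denote least and greatest fixpoints. Then $\Gamma$ is
monotone and $\Gamma(Z)\subseteq Z$.

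\begin{lemma}\label{lem:fix}
A relation $Z\subseteq V$ is an eventual simulation iff $\Gamma(Z)=Z$.
\end{lemma}
\begin{proof}
Let $X_0=\emptyset$ and $X_{i+1}=\mathrm{gfp}\,Y.\,F(Z,X_i,Y)$. These sets
increase to $\Gamma(Z)$. If $\Gamma(Z)=Z$, let $\rho(p)$ be the least $i$ with
$p\in X_{i+1}$. The equation $X_{i+1}=F(Z,X_i,X_{i+1})$ provides a faithful
step or a progress step for every challenge.

Conversely, let $\rho$ be a rank function for $Z$, and let
$Z_i=\{p\in Z\mid\rho(p)<i\}$. We have $Z_0=X_0$. If $Z_i\subseteq X_i$, then
$Z_{i+1}\subseteq F(Z,X_i,Z_{i+1})$, and so $Z_{i+1}\subseteq X_{i+1}$. Hence
$Z\subseteq\Gamma(Z)$. \qed
\end{proof}

\begin{lemma}\label{lem:local}
For $X,Y\subseteq Z$, the set $F(Z,X,Y)$ is computable in polynomial time. In
the full variant the computation uses only the supports of the distributions.
\end{lemma}
\begin{proof}
There are polynomially many challenges, so fix one, $(a,M,N)$. For a set $L$ of
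distributions, let $\supp(L)$ be the union of their supports.

\emph{Progress.} A response with all targets in $Z$ and some target in $X$
exists iff some $\nu\in N$ has two properties: every $t'\in\supp(\nu)$ is
$Z$-related to a state of $\supp(M)$, and some $t'\in\supp(\nu)$ is $X$-related
to one. This is checked directly.

\emph{Full responses.} A full response with targets in $Y$ exists iff there are
non-empty $M'\subseteq M$ and $N'\subseteq N$ such that every state of
$\supp(M')$ is $Y$-related to a state of $\supp(N')$, and vice versa. Given a
response, take the distributions that have positive weight in it. Given $M'$
and $N'$, draw $t'$ from the average of $N'$, and then draw uniformly a pair
$(\mu,s')$ with $\mu\in M'$, $s'\in\supp(\mu)$ and $(s',t')\in Y$. To find the
largest such sets, start from $M$ and $N$ and repeatedly delete a distribution
whose support contains a state that has no remaining partner.

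\emph{Exact responses.} Take non-negative variables $x_\mu$ for $\mu\in M$,
$y_\nu$ for $\nu\in N$, and $\xi(\mu,s',t')$ for the triples with
$(s',t')\in Y$. An exact response with targets in $Y$ exists iff the linear
system
\[
\sum_\nu y_\nu=1,\qquad
\sum_{t'}\xi(\mu,s',t')=x_\mu\,\mu(s'),\qquad
\sum_{\mu,s'}\xi(\mu,s',t')=\sum_\nu y_\nu\,\nu(t')
\]
is feasible. The second equation ranges over all $\mu,s'$ and the third over
all $t'$. \qed
\end{proof}

\begin{theorem}\label{thm:ptime}
The largest eventually full simulation and the largest eventually exact
simulation are computable in polynomial time. Deciding $G\le_\full H$ and
deciding $G\le_\ex H$ are PTIME-complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fix}, the largest relation is the greatest fixpoint of
$\Gamma$. Nested iteration finds it with at most $(|V|+1)^3$ evaluations of
$F$, each polynomial by Lemma~\ref{lem:local}. For MDPs whose distributions
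are all point masses, every response is exact. Both relations are then ordinary
simulation of transition systems, which is PTIME-hard~\cite{SJ05}. \qed
\end{proof}

\section{Characterization of Qualitative Refinement}\label{sec:char}

We show that an eventual simulation transfers strategies from $C[G]$ to
$C[H]$. We then construct a single test that $H$ passes only if an eventual
simulation exists.

\subsection{Soundness}

Let $R$ be an eventual simulation that contains $(s_0,t_0)$, with rank function
$\rho$. For each pair in $R$ and each challenge at it, fix a response as in the
definition. Call it a \emph{progress response} if it satisfies the second
condition. All other fixed responses are faithful and do not increase the rank.
Let $r$ be the largest rank, and let $\eta$ be the least positive probability
of a triple in a fixed response.

\para{Strategy construction.}
Fix a test $(C,\Phi)$ and a Player-1 strategy $\sigma$ in $C[G]$. The strategy
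$\sigma'$ in $C[H]$ privately builds a play of $C[G]$, called the
\emph{shadow}. When the real play is in $(c,t)$, the shadow is in some $(c,s)$
with $(s,t)\in R$.

At Player-1 states of the context, $\sigma'$ plays as $\sigma$ does on the
shadow. Every move at a non-call state is copied to the shadow. A call with
input $a$ is handled as follows.
\begin{enumerate}
\item If $\own(s,a)=1$, draw $\mu$ according to $\sigma$ on the shadow and let
$M=\{\mu\}$. Otherwise let $M=\delta(s,a)$.
\item If $\own(t,a)=2$, wait for Player~2 to select $\nu$ and let $N=\{\nu\}$.
Otherwise let $N=\delta(t,a)$.
\item Let $\xi$ be the fixed response to $(a,M,N)$ at $(s,t)$. If
$\own(t,a)=1$, select $\nu\in N$ at random, with weights that produce the
$t'$-marginal of $\xi$.
\item When $H$ has moved to $t'$, draw $(\mu,s')$ from $\xi$ conditioned on
$t'$. Extend the shadow by the choice $\mu$ and the outcome $s'$.
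\end{enumerate}
Given the past of both plays and the challenge, the triple $(\mu,s',t')$ has
distribution $\xi$. Since $(s',t')\in R\subseteq V$, both plays move to the
same context state.

We also have to account for dead ends. If the shadow reaches a dead end of
Player~1, then it is lost, the construction stops, and $\sigma'$ continues
arbitrarily. If the real play reaches a dead end of Player~2, then Player~1 has
won. At any other call, steps 1 and 2 produce a challenge. It has a response,
so $M$ and $N$ are non-empty and both plays continue. Consequently,
\begin{equation}\label{eq:shadow}
\text{if Player 1 loses the real play, then she loses the shadow.}
\end{equation}
Let $J$ be the number of times a progress response is used.

\begin{lemma}\label{lem:few}
Against every Player-2 strategy, $\Pr(J>kr)\le(1-\eta^r)^k$ for all $k\ge1$.
In particular, $J$ is almost surely finite.
\end{lemma}
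\begin{proof}
There is no progress response at rank~0, so $J=0$ if $r=0$. Let $r\ge1$, and
call a use of a progress response \emph{successful} if it lowers the rank.
Given the past, each use is successful with probability at least $\eta$.
Between uses the rank does not increase. So after $r$ consecutive successful
uses the rank is~0, and there are no further uses. Divide the uses into blocks
of $r$. If $J>kr$, then each of the first $k$ blocks contains an unsuccessful
use. Given the earlier blocks, this has probability at most $1-\eta^r$ for each
block. \qed
\end{proof}

\begin{lemma}\label{lem:reg}
If $G\le_\full H$, then $G\sqsubseteq^\reg_\as H$.
\end{lemma}
\begin{proof}
Let $C$ be finite with a parity objective. By Fact~2, let $\sigma$ be a pure
memoryless strategy that wins $C[G]$ almost surely. Fix any Player-2 strategy
against $\sigma'$. The shadow is a path consistent with $\sigma$, so it never
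reaches a dead end of Player~1. Suppose that it is infinite, and let $E$ be the
strongly connected graph formed by the edges that it uses infinitely often.

We claim that, almost surely, $E$ contains every edge that leaves one of its
probabilistic vertices. For probabilistic states of the context this is Fact~3.
Consider a vertex $(c,s,\mu)$ of $E$. Since $J$ is finite and there are finitely
many fixed responses, some full response $\xi$ with $\xi(\mu)>0$ is used
infinitely often at $(c,s)$. By Fact~3 applied to $\xi$, each outcome
$s'\in\supp(\mu)$ follows $(c,s,\mu)$ infinitely often. This proves the claim.

Against $\sigma$, Player~2 can reach any such graph $E$ with positive
probability. By choosing uniformly among its edges, he then stays in $E$ and
almost surely visits all its vertices infinitely often. As $\sigma$ wins almost
surely, the least priority in $E$ is even. So the shadow is almost surely not
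lost, and \eqref{eq:shadow} gives $\risk(\sigma')=0$. \qed
\end{proof}

For Borel objectives we compare measures. Let $\theta$ be the least positive
transition probability of $G$, with $\theta=1$ if $G$ has no transitions.

\begin{lemma}\label{lem:bor}
Suppose that $R$ is eventually exact. For every test, every $\sigma$ and every
$k\ge1$,
\[
\risk(\sigma')\ \le\ \theta^{-kr}\,\risk(\sigma)+(1-\eta^r)^k .
\]
In particular, $G\le_\ex H$ implies $G\sqsubseteq^\bor_\as H$.
\end{lemma}
\begin{proof}
Fix a Player-2 strategy in $C[H]$, and let $P$ be the joint law of the real
play and the shadow. If the real play ends first, we let the shadow
\emph{continue alone}: Player~1 follows $\sigma$, Player~2 follows an arbitrary
fixed strategy, and random moves have their true distributions. Let $B$ be the
event that Player~1 loses the shadow.

\emph{A reference law.}
Define $Q$ like $P$, except at a progress response $\xi$. There, draw $\mu$
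with probability $\xi(\mu)$, and then $s'$ with probability $\mu(s')$. If
$\xi(\mu,s')>0$, draw the real move $(\nu,t')$ from the conditional law that it
has in the strategy construction, given the challenge and $(\mu,s')$. If
$\xi(\mu,s')=0$, abandon the real play and let the shadow continue alone. For
an exact response, this procedure gives the same law as the strategy
construction.

Hence, under $Q$, every random move of the shadow has its true distribution,
and every Player-1 move of the shadow follows $\sigma$. Both statements hold
given the joint past, so they also hold given the past of the shadow alone.
Let $\pi^*$ be the strategy in $C[G]$ that plays the $Q$-conditional law of the
next Player-2 move of the shadow, given the shadow's past. Under $Q$ the shadow
has law $\Pr^{\sigma,\pi^*}$. Therefore $Q(B)\le\risk(\sigma)$.

\emph{Comparison.}
At a progress response we have
\[
\xi(\mu,s')\ \le\ \xi(\mu)\ \le\ \theta^{-1}\,\xi(\mu)\,\mu(s')
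\qquad\text{for all }s'\in\supp(\mu).
\]
So each outcome of this step is at most $\theta^{-1}$ times as likely under $P$
as under $Q$. All other steps have the same probabilities under both laws. Let
$P_n$ follow $P$ for the first $n$ uses of progress responses and $Q$
afterwards. Then $P_n\le\theta^{-n}Q$ on cylinder sets, and hence on all
events. Moreover, $P_n$ and $P$ agree on events contained in $\{J\le n\}$. Thus
\[
P(B)\ \le\ P_n(B)+P(J>n)\ \le\ \theta^{-n}\,\risk(\sigma)+P(J>n).
\]
Take $n=kr$ and apply \eqref{eq:shadow} and Lemma~\ref{lem:few}. If
$\risk(\sigma)=0$, letting $k\to\infty$ gives $\risk(\sigma')=0$. \qed
\end{proof}

\subsection{Completeness}

\para{The canonical context.}
We build a finite context $C_G$ in which Player~2 requests steps of $G$ and
Player~1 reports their outcomes. Before each step, Player~2 also assigns it a
\emph{color}. The reports must pass a statistical check for each color
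separately. There are $|T|$ colors, which we identify with the elements of $T$;
otherwise $C_G$ does not depend on $H$. A \emph{round} consists of the
following moves.
\begin{enumerate}
\item In the state $\st{s}$, where $s\in S$, Player~2 chooses an input $a$, a
set $M$ as in the definition of challenges, and a color $j$.
\item The state $\st{s,a,M,j}$ is a call with input $a$. Let $\ell$ be the label
that it receives.
\item In the state $\st{s,a,M,j,\ell}$, Player~1 reports some $\mu\in M$ and
$s'\in\supp(\mu)$ with $\lambda(s')=\ell$.
\item The state $\st{s,a,M,j,\mu,s'}$ records the report and moves to
$\st{s'}$.
\end{enumerate}
We set $\init(\lambda(s_0))=\st{s_0}$. For other labels, the initial state is a
dead end of Player~1.

The round above has \emph{type} $(s,a,M,j,\mu)$ and \emph{outcome} $s'$. We use
two objectives. Each imposes a condition on every type $(s,a,M,j,\mu)$ that
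occurs infinitely often:
\begin{itemize}
\item $\Phi_\full$: every $s'\in\supp(\mu)$ is the outcome of infinitely many
rounds of this type.
\item $\Phi_\ex$: the empirical distribution of the outcomes of the rounds of
this type converges to $\mu$.
\end{itemize}
The first objective is $\omega$-regular and the second is Borel. Neither
depends on finite prefixes.

\begin{lemma}\label{lem:self}
Player~1 wins $C_G[G]$ almost surely, for both objectives.
\end{lemma}
\begin{proof}
When she owns the move of $G$, she selects the element of $M$. She always
reports the true distribution and the true successor, so she never reaches a
dead end. The type of a round is determined before its outcome is drawn from
$\mu$. Fact~3 now gives both objectives. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If Player~1 wins $C_G[H]$ almost surely for $\Phi_\full$, then $G\le_\full H$.
If she does so for $\Phi_\ex$, then $G\le_\ex H$.
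\end{lemma}
\begin{proof}
Fix one of the two variants. Let $W$ be the set of $(s,t)\in V$ such that
Player~1 wins almost surely from $(\st{s},t)$. By assumption,
$(s_0,t_0)\in W$. Let $X=\Gamma(W)$. By Lemma~\ref{lem:fix} it suffices to
show that $U=W\setminus X$ is empty. Suppose that it is not.

\emph{A strategy for Player 2.}
We have $X=\mathrm{gfp}\,Y.\,F(W,X,Y)$, so the sets $Y_0=W$ and
$Y_{i+1}=F(W,X,Y_i)$ decrease to $X$. For $p\in U$, let $d(p)$ be the index with
$p\in Y_{d(p)}\setminus Y_{d(p)+1}$. By the definition of $F$, there is a
challenge $\chi(p)$ at $p$ such that
\begin{enumerate}
\item[(i)] no response with all targets in $W$ has a target in $X$; and
\item[(ii)] no faithful response has all targets in $Y_{d(p)}$.
\end{enumerate}
We say that a round is \emph{at} $(s,t)$ if it starts in $(\st{s},t)$. In a
round at $p=(s,t)\in U$ with $\chi(p)=(a,M,N)$, let Player~2 choose $a$, $M$
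and the color $t$. If he owns the move of $H$, he selects the element of $N$.
Start at some pair of $U$, and let Player~1 use an almost-surely winning
strategy.

\emph{The play stays in $U$.}
Consider a history of positive probability that ends at the start of a round at
$p\in U$. Player~2 meets no dead end in this round because $\chi(p)$ is a
challenge. Player~1 meets none because she wins almost surely. The conditional
law of her report $(\mu,s')$ and the new state $t'$ of $H$ is therefore a
response to $\chi(p)$. After each outcome of positive probability, her
remaining strategy still wins almost surely against all Player-2 strategies.
As the objective does not depend on prefixes, all targets of this response lie
in $W$. By~(i), they lie in $U$.

By this argument and Fact~3, almost every play has the following properties. It
is infinite, all its rounds are at pairs of $U$, and it satisfies the objective.
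Moreover, whenever a distribution $\nu$ of $H$ is selected in infinitely many
rounds at some pair, the empirical distribution of $t'$ in those rounds
converges to $\nu$. Fix one such play.

\emph{Extracting a faithful response.}
Let $I$ be the set of pairs at which infinitely many rounds start. Choose
$p=(s,t)\in I$ with $d(p)$ minimal, so that $I\subseteq Y_{d(p)}$. Let
$\chi(p)=(a,M,N)$. Because of the coloring, the rounds at $p$ are exactly the
rounds whose type begins with $(s,a,M,t)$. Let $K$ be the set of triples
$(\mu,s',t')$ that occur in infinitely many of these rounds. Every triple in
$K$ has $(s',t')\in I$. So a faithful response to $\chi(p)$ supported in $K$
contradicts~(ii). We construct one in each variant.

For $\Phi_\full$, let $N'\subseteq N$ consist of the distributions selected in
infinitely many rounds at $p$. The states $t'$ that occur in $K$ are exactly
those in $\supp(N')$. Draw $t'$ from the average of $N'$, and then draw
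uniformly a triple of $K$ that ends in $t'$. This is a response with support
$K$. If $\mu$ occurs in $K$, then the type $(s,a,M,t,\mu)$ occurs infinitely
often. By $\Phi_\full$, every $s'\in\supp(\mu)$ occurs together with $\mu$ in
$K$. So the response is full.

For $\Phi_\ex$, consider the first $n$ rounds at $p$. Choose a sequence of
values of $n$ along which the empirical distribution of the triples converges
to some $\xi$, and the frequency of each $\nu\in N$ converges to some $y_\nu$.
Then $\xi$ is supported in $K$. Its $t'$-marginal is $\sum_\nu y_\nu\nu$, so it
is a response. By $\Phi_\ex$ we have $\xi(\mu,s')=\xi(\mu)\mu(s')$, where both
sides vanish if $\mu$ is reported only finitely often. So the response is
exact. \qed
\end{proof}

\subsection{Full Abstraction}

\begin{theorem}\label{thm:main}
For all components $G$ and $H$,
\begin{align*}
G\sqsubseteq^\reg_\as H&\iff G\le_\full H, &
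G\sqsubseteq^\reg_\pos H&\iff H^d\le_\full G^d,\\
G\sqsubseteq^\bor_\as H&\iff G\le_\ex H, &
G\sqsubseteq^\bor_\pos H&\iff H^d\le_\ex G^d .
\end{align*}
All four refinement relations are PTIME-complete. When one of them fails, a
context of polynomial size witnesses the failure.
\end{theorem}
\begin{proof}
Consider almost-sure winning. The implications from right to left are
Lemmas~\ref{lem:reg} and~\ref{lem:bor}. For the converse, refinement and
Lemma~\ref{lem:self} show that Player~1 wins $C_G[H]$ almost surely, and
Lemma~\ref{lem:complete} applies.

For positive winning, let the dual of a test exchange the players and
complement the objective. This is a bijection on tests and on regular tests. By
Fact~1, Player~1 wins a test positively with $G$ iff she does not win the dual
test almost surely with $G^d$. Hence $G\sqsubseteq_\pos H$ iff
$H^d\sqsubseteq_\as G^d$, for either class of tests.

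The complexity follows from Theorem~\ref{thm:ptime}. The witnessing context is
$C_G$ for almost-sure winning, and the dual of $C_{H^d}$ for positive winning.
\qed
\end{proof}

The definition of $\sqsubseteq^\bor_\as$ mentions only strategies that never
fail. It nevertheless controls all small failure probabilities.

\begin{corollary}\label{cor:holder}
We have $G\sqsubseteq^\bor_\as H$ iff there is $\gamma>0$ such that, for every
test and every strategy $\sigma$ in $C[G]$, some strategy $\sigma'$ in $C[H]$
satisfies $\risk(\sigma')\le3\,\risk(\sigma)^\gamma$.
\end{corollary}
\begin{proof}
The bound clearly implies refinement. Conversely, Theorem~\ref{thm:main}
provides an eventually exact simulation. Let $\alpha=\max(\theta^{-r},2)$,
$\beta=\max(1-\eta^r,1/2)$ and $\varepsilon=\risk(\sigma)$.
Lemma~\ref{lem:bor} gives $\risk(\sigma')\le\alpha^k\varepsilon+\beta^k$ for
$k\ge1$, and this is trivial for $k=0$. The case $\varepsilon=0$ follows. For
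$\varepsilon>0$, take
\[
k=\Big\lfloor\frac{\log(1/\varepsilon)}{2\log\alpha}\Big\rfloor,
\qquad
\gamma=\frac{\log(1/\beta)}{2\log\alpha}\le\frac12 .
\]
Then $\alpha^k\varepsilon\le\varepsilon^{1/2}\le\varepsilon^\gamma$ and
$\beta^k\le\beta^{-1}\varepsilon^\gamma\le2\varepsilon^\gamma$. \qed
\end{proof}

\section{Assume-Guarantee Reasoning}\label{sec:ag}

\para{Parallel composition.}
The synchronous product $G_1\parallel G_2$ has pairs of states and pairs of
labels. Its transitions are
\[
\delta((s_1,s_2),a)=\{\mu_1\otimes\mu_2\mid
\mu_1\in\delta(s_1,a),\ \mu_2\in\delta(s_2,a)\}.
\]
The product is defined when $\own(s_1,a)=\own(s_2,a)$ for all reachable pairs
and all inputs, and this player owns the joint move. In particular, it is
always defined for MDPs.

\begin{proposition}[Assume-guarantee rule]
Let $\sqsubseteq$ be any of the four refinement relations, and suppose that the
products below are defined. If $G_2\sqsubseteq H$ and
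$G_1\parallel H\sqsubseteq G'$, then $G_1\parallel G_2\sqsubseteq G'$.
\end{proposition}
\begin{proof}
Given a test $(C,\Phi)$ for the product, build a context $C'$ that also stores
the state $s_1$ of $G_1$. It replaces a call with input $a$ by three moves.
First, Player $\own(s_1,a)$ selects $\mu_1\in\delta(s_1,a)$. Next, the context
makes a call with input $a$. Finally, it draws the new state of $G_1$ from
$\mu_1$ and passes both labels to $C$. The objective is $\Phi$, with the added
information erased.

For $K\in\{G_2,H\}$, the game $C'[K]$ is $C[G_1\parallel K]$ with each joint
move split into two choices of one player followed by two independent draws.
So the two games have the same winners. The new test is regular if the old one
is. Hence $G_1\parallel G_2\sqsubseteq G_1\parallel H$, and transitivity
completes the proof. \qed
\end{proof}

By Theorem~\ref{thm:main}, both premises can be checked in polynomial time. The
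first premise is the weakest one that justifies replacing $G_2$ by $H$ in all
tests of the given class.

\begin{example}
Take $n\ge2$ absorbing states with distinct labels $1,\dots,n$. For each
non-empty $X\subseteq\{1,\dots,n\}$, let $x_X$ be a probabilistic state that
moves uniformly to $X$. All states $x_X$ share a label. In the MDP $G_n$, the
initial state chooses any $x_X$. In $H_n$, it chooses only among the $n$
singletons and the whole set, so $H_n$ has $2n+2$ states.

As in Example~\ref{ex:basic}, we have $G_n\le_\ex H_n$, by answering $X$ with
one of its singletons. We also have $H_n^d\le_\ex G_n^d$, by answering $X$ with
the whole set. Since $H_n$ merely restricts Player~1 in $G_n$, the two MDPs are
equivalent under all four refinements.

In contrast, suppose that an MDP in the form of~\cite{CCD14} is above $G_n$ in
combined simulation. For each $X$, it needs a probabilistic state whose
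successors carry exactly the labels in $X$. It therefore has at least $2^n-1$
states. \qed
\end{example}

\section{Qualitative Refinement in MDP Contexts}\label{sec:mdp}

The proof of Lemma~\ref{lem:complete} relies on Player~2 to color each round
with the state of $H$. We now show what happens without him. In this section
$G$ and $H$ are MDPs, and refinement is taken over \emph{MDP contexts}, that
is, contexts without Player-2 states.

\begin{theorem}\label{thm:exp}
For regular tests with MDP contexts, almost-sure refinement and positive
refinement are in EXPTIME. Almost-sure refinement is EXPTIME-complete, and so
is the conjunction of the two.
\end{theorem}
\begin{proof}
\emph{Upper bound.}
We first replace a parity objective by a B\"uchi objective. For each even
priority $i$, add a copy of the context in which states of priority $i$ are
accepting and states of smaller priority are dead ends of Player~1. Before any
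move of the original context, Player~1 may switch permanently to a copy. In a
finite MDP, a parity objective is optimally achieved by reaching an end
component with even least priority~\cite{BK08}. So the change preserves both
kinds of winning, for every MDP component.

Qualitative winning in finite MDPs depends only on supports. By adding
non-accepting states, we may therefore assume that every non-call state other
than a dead end has two successors, possibly equal, and that all coins of the
context are fair. Such contexts unfold to regular trees with directions
$\{0,1\}\uplus\Lambda$. Each node is labelled by its kind, its input if it is a
call, and an acceptance bit $f$. The root branches on the initial label.
Conversely, every regular tree of this form describes a finite context.

Define an alternating B\"uchi tree automaton $\mathcal A_G$ with states
$(s,b)\in S\times\{0,1\}$, accepting when $b=1$. It starts in $(s_0,0)$ in
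direction $\lambda(s_0)$. Its transition from $(s,b)$ is false at a dead end,
and otherwise is
\begin{align*}
&\textstyle\bigvee_{e\in\{0,1\}}(e,(s,f))
 &&\text{(Player 1)},\\
&\textstyle\bigwedge_{e\in\{0,1\}}(e,(s,1))\wedge\bigvee_{e\in\{0,1\}}(e,(s,f))
 &&\text{(probabilistic)},\\
&\textstyle\bigvee_{\mu\in\delta(s,a)}\Big[\bigwedge_{s'}(\lambda(s'),(s',1))
 \wedge\bigvee_{s'}(\lambda(s'),(s',f))\Big]
 &&\text{(call with input $a$)},
\end{align*}
where $s'$ ranges over $\supp(\mu)$. On a regular tree, the acceptance game is
the standard reduction of almost-sure B\"uchi winning to a two-player B\"uchi
game~\cite{CJH03}. So $\mathcal A_G$ accepts the tree of $C$ iff Player~1 wins
$C[G]$ almost surely. Positive winning means that an almost-surely winning
vertex is reachable. To express it, add a non-accepting initial phase that
guesses a finite path.

Refinement thus fails iff $L(\mathcal A_G)\setminus L(\mathcal A_H)$ contains a
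regular tree, which holds iff this language is non-empty~\cite{GTW02}. The
language has an alternating parity automaton of polynomial size, whose
emptiness is decidable in exponential time~\cite{MS95,GTW02}.

\emph{Lower bound.}
We reduce from the following problem. We are given complete deterministic
finite automata $D_1,\dots,D_k$ over $\Sigma\times\{0,1\}$. In each step a
controller picks $a\in\Sigma$, and then a fair coin picks $b\in\{0,1\}$. Can the
controller reach, with probability~1, a word accepted by all $D_i$?

This problem is EXPTIME-hard. Take an alternating linear-space machine with
binary branching that halts on all branches~\cite{CKS81}. A letter of $\Sigma$
names the control state, the head position, the scanned symbol and a choice
bit. The choice bit resolves existential branching, and the coin resolves
universal branching. One automaton tracks each tape cell and one tracks the
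control state and head. Each enters a rejecting sink on a letter that
contradicts its data. The cell automata accept outside their sinks. The control
automaton accepts in the accepting state of the machine, and enters its sink on
any letter after halting. If the machine accepts, the controller wins surely.
Otherwise the coin follows a winning universal strategy with positive
probability, and the controller fails even if it randomizes.

The components have inputs $\Sigma\cup\{\#\}$, labels $0,1,\top$, and exactly
one distribution for each state and input. The states of $G$ are $0,1,\top$,
each labelled by itself, and $0$ is initial. From every state, $G$ moves
uniformly to $\{0,1\}$ on $a\in\Sigma$, and uniformly to $\{0,\top\}$ on $\#$.
The component $H$ contains a copy of $G$, and states $(i,q,b)$ with label
$b\in\{0,1\}$, where $q$ is a state of $D_i$. Let $h_i=(i,q_i,0)$, where $q_i$
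is initial in $D_i$. From $(i,q,b)$:
\begin{itemize}
\item on $a\in\Sigma$, it draws a fair bit $b'$ and moves to $(i,q',b')$, where
$q'$ is the $(a,b')$-successor of $q$;
\item on $\#$, it moves to a uniformly random $h_j$ if $q$ is accepting, and to
the state $0$ of the copy of $G$ otherwise.
\end{itemize}
The initial state of $H$ is new and has label $0$. On each input, its
distribution is the average of those of the $k+1$ states $0,h_1,\dots,h_k$.

Replacing states by their labels maps histories of $C[H]$ to histories of
$C[G]$. So each strategy $\sigma$ in $C[G]$ induces a strategy $\sigma'$ in
$C[H]$. Its winning probability is at least $1/(k+1)$ times that of $\sigma$,
and so positive refinement always holds. We show that almost-sure refinement
holds iff the controller cannot win.

Suppose that the controller wins. Then it has a finite-memory winning strategy.
Let the context follow this strategy until all automata accept, then call $\#$
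and start again. The objective is to receive $\top$. This happens almost surely
with $G$. With probability $k/(k+1)$, the component $H$ behaves as if started
in some $h_i$, and then it never displays $\top$. So refinement fails.

Suppose that the controller cannot win. Let $\sigma$ be a pure memoryless
strategy that almost surely wins a parity test with $G$. Under $\sigma'$, the
game $C[H]$ is a finite Markov chain with no reachable dead end. Let $B$ be a
reachable bottom strongly connected component. If $B$ lies in the copy of $G$,
or contains no call of $\#$, then its image is a reachable bottom component of
$C[G]$ under $\sigma$. In that case $B$ is winning.

In the remaining case, $B$ avoids the copy and contains a call of $\#$. Then it
contains $(c,h_j)$ for one context state $c$ and every $j$. From $c$ until the
next $\#$, the context and $\sigma$ choose inputs using only the labels, which
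are fair bits. This defines a randomized controller that does not depend on
$j$. Since $B$ is a bottom component, it reaches $\#$ almost surely. At that
moment every $D_j$ accepts, as otherwise the copy would be reachable from $B$.
So the controller wins, a contradiction. Hence $\sigma'$ wins almost surely.
\qed
\end{proof}

\begin{theorem}\label{thm:undec}
For Borel objectives and MDP contexts, almost-sure refinement and positive
refinement are both undecidable.
\end{theorem}
\begin{proof}
It is undecidable whether a rational probabilistic automaton over $\Sigma$,
with initial state $q_0$, accepts some word with probability greater than
$1/2$~\cite{Paz71}. We use inputs $\Sigma\cup\{\#\}$ and labels $0,\top$. The
component $G$ has states $0$ (initial) and $\top$. It moves to $0$ on
$a\in\Sigma$, and uniformly to $\{0,\top\}$ on $\#$. The component $H$ has
states $(q,\ell)$ with label $\ell$, and starts in $(q_0,0)$. On $a\in\Sigma$
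it follows the automaton and displays $0$. On $\#$ it moves to $(q_0,\top)$ if
$q$ is accepting. If $q$ is not accepting, Player~1 chooses between
$(q_0,\top)$ and $(q_0,0)$.

Suppose that a word $w$ is accepted with probability greater than $1/2$. Let
the context repeat $w\#$. Let the objective require that the limit frequency of
$\top$ among the calls of $\#$ is $1/2$. This has probability~1 with $G$ and
probability~0 with $H$ under every strategy. So both refinements fail.

Suppose that there is no such word. Given a test and a strategy $\sigma$ in
$C[G]$, let Player~1 follow $\sigma$ on the history with states of $H$ replaced
by their labels. Consider a call of $\#$. Let $w$ be the word read since the
previous $\#$, or since the start, and let $x\le1/2$ be its acceptance
probability. If the current state is not accepting, she chooses $\top$ with
probability $(1/2-x)/(1-x)$. All labels received while reading $w$ were $0$, so
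the moves of the context were independent of the run of the automaton. Given
the history of context states and labels, the current state is therefore
accepting with probability $x$, and $\top$ has probability exactly $1/2$. The
sequence of context states thus has the same law as in $C[G]$, and both
refinements hold. \qed
\end{proof}

\para{Concluding remarks.}
For environments with an adversary, eventual simulation describes exactly which
replacements preserve qualitative winning, and it can be checked in polynomial
time. Our components take one step per call, so silent steps and concurrent
moves are not covered. The algorithm does not match the quadratic bound
of~\cite{CCD14} for combined simulation, and we have not implemented it. For
positive refinement alone, with regular tests and MDP contexts, we have proved
only the EXPTIME upper bound.

\begin{thebibliography}{99}
\bibitem{AH00} L. de Alfaro, T.A. Henzinger. Concurrent omega-regular games.
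LICS 2000.
\bibitem{AMRS08} L. de Alfaro, R. Majumdar, V. Raman, M. Stoelinga. Game
refinement relations and metrics. Log. Methods Comput. Sci. 4(3), 2008.
\bibitem{AHKV98} R. Alur, T.A. Henzinger, O. Kupferman, M.Y. Vardi. Alternating
refinement relations. CONCUR 1998.
\bibitem{And95} H.R. Andersen. Partial model checking. LICS 1995.
\bibitem{BK08} C. Baier, J.-P. Katoen. Principles of Model Checking. MIT Press,
2008.
\bibitem{BKW18} N. Basset, M. Kwiatkowska, C. Wiltsche. Compositional strategy
synthesis for stochastic games with multiple objectives. Inf. Comput. 261, 2018.
\bibitem{CKS81} A.K. Chandra, D. Kozen, L.J. Stockmeyer. Alternation. J. ACM
28(1), 1981.
\bibitem{CAFL09} K. Chatterjee, L. de Alfaro, M. Faella, A. Legay. Qualitative
logics and equivalences for probabilistic systems. Log. Methods Comput. Sci.
5(2), 2009.
\bibitem{CCD14} K. Chatterjee, M. Chmel\'ik, P. Daca. CEGAR for qualitative
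analysis of probabilistic systems. CAV 2014. arXiv:1405.0835.
\bibitem{CDNV14} K. Chatterjee, L. Doyen, S. Nain, M.Y. Vardi. The complexity of
partial-observation stochastic parity games with finite-memory strategies.
FoSSaCS 2014.
\bibitem{CJH03} K. Chatterjee, M. Jurdzi\'nski, T.A. Henzinger. Simple
stochastic parity games. CSL 2003.
\bibitem{CK14} T. Chen, S. Kiefer. On the total variation distance of labelled
Markov chains. CSL-LICS 2014.
\bibitem{DGHM08} Y. Deng, R. van Glabbeek, M. Hennessy, C. Morgan.
Characterising testing preorders for finite probabilistic processes. Log.
Methods Comput. Sci. 4(4), 2008.
\bibitem{FKS20} N. Fijalkow, S. Kiefer, M. Shirmohammadi. Trace refinement in
labelled Markov decision processes. Log. Methods Comput. Sci. 16(2), 2020.
\bibitem{GTW02} E. Gr\"adel, W. Thomas, T. Wilke (eds.). Automata, Logics, and
Infinite Games. LNCS 2500, 2002.
\bibitem{HPSSTW20} E.M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi,
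D. Wojtczak. Good-for-MDPs automata for probabilistic analysis and
reinforcement learning. TACAS 2020.
\bibitem{JL91} B. Jonsson, K.G. Larsen. Specification and refinement of
probabilistic processes. LICS 1991.
\bibitem{Kak48} S. Kakutani. On equivalence of infinite product measures. Ann.
of Math. 49, 1948.
\bibitem{KMSW17} S. Kiefer, R. Mayr, M. Shirmohammadi, D. Wojtczak. On strong
determinacy of countable stochastic games. LICS 2017. arXiv:1704.05003.
\bibitem{KPC12} A. Komuravelli, C.S. P\u{a}s\u{a}reanu, E.M. Clarke.
Assume-guarantee abstraction refinement for probabilistic systems. CAV 2012.
\bibitem{LSV07} N. Lynch, R. Segala, F. Vaandrager. Observing branching
structure through probabilistic contexts. SIAM J. Comput. 37(4), 2007.
\bibitem{MS95} D.E. Muller, P.E. Schupp. Simulating alternating tree automata by
nondeterministic automata. Theor. Comput. Sci. 141, 1995.
\bibitem{Paz71} A. Paz. Introduction to Probabilistic Automata. Academic Press,
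1971.
\bibitem{Rei84} J.H. Reif. The complexity of two-player games of incomplete
information. J. Comput. Syst. Sci. 29(2), 1984.
\bibitem{SJ05} Z. Sawa, P. Jan\v{c}ar. Behavioural equivalences on finite-state
systems are PTIME-hard. Computing and Informatics 24, 2005.
\bibitem{SL95} R. Segala, N. Lynch. Probabilistic simulations for probabilistic
processes. Nordic J. Comput. 2(2), 1995.
\bibitem{SZGN13} L. Song, L. Zhang, J.C. Godskesen, F. Nielson. Bisimulations
meet PCTL equivalences for probabilistic automata. Log. Methods Comput. Sci.
9(2), 2013.
\bibitem{ZP12} C. Zhang, J. Pang. An algorithm for probabilistic alternating
simulation. SOFSEM 2012.
\end{thebibliography}

\end{document}
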